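\documentclass[12pt,reqno]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{lmodern}

\DeclareMathOperator{\addr}{addr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\eal}{Re}
\DeclareMathOperator{\imag}{Im}

\newtheorem{ut}{Theorem}
\numberwithin{ut}{section}
\numberwithin{equation}{section}
\newtheorem{up}[ut]{Proposition}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{ucl}[ut]{Claim}

\begin{document}

\title{Erd\H{o}s space and escaping endpoints in Cantor bouquets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}We prove that Erd\H{o}s space is an invariant set of endpoints in every Cantor bouquet Julia set of disjoint type. We also prove that the escaping endpoint sets of these bouquets are all homeomorphic to one space, which is homogeneous but is not a topological group.\end{abstract}

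\maketitle

\section{Introduction}

\textit{Erd\H{o}s space} $\mathfrak E$ consists of the points of $\ell^2$ with rational coordinates. It is a totally separated topological group of dimension one \cite{dims}, and it was characterized topologically by Dijkstra and van Mill \cite{erd}. Lipham \cite{src} found it in the Julia set of $f(z)=e^z-1$, as the set of endpoints with $\imag(f^n(z))\to+\infty$. He then showed that the set of \emph{all} escaping endpoints is a different space, and left open whether that space is a topological group, or even homogeneous \cite[Section 1]{lipp}. Here we extend his theorem beyond the exponential family and answer both questions.

A transcendental entire function $f$ is \textit{hyperbolic} if its singular values form a compact subset of the union of its attracting basins. It is of \textit{disjoint type} if in addition its Fatou set is connected. Let $\mathcal C$ be the class of disjoint-type functions whose Julia set $J(f)$ is a Cantor bouquet. By Bara\'nski, Jarque and Rempe \cite{bjr}, $\mathcal C$ contains every disjoint-type function of finite order, such as $e^z-2$ and $\frac12\sin z$, as well as many functions of infinite order.

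For $f\in\mathcal C$ the components of $J(f)$ are curves to $\infty$, called \textit{hairs}. Let $E(f)$ be the set of their finite endpoints, and put
$$I(f)=\{z:f^n(z)\to\infty\},\qquad \dot E(f)=E(f)\cap I(f).$$
Each tract $T$ of $f$ is divided into consecutive fundamental domains $T_k$, $k\in\mathbb Z$ (see Section 2.1). Write $k_n(z)$ for the index of the fundamental domain which contains $f^n(z)$. For $e^z-2$ this is the integer nearest to $\imag(f^n(z))/2\pi$. Our first result is:

\begin{ut}\label{A}Let $f\in\mathcal C$.
\begin{enumerate}
\item[\textnormal{(a)}] The set of endpoints whose orbits visit each fundamental domain only finitely often is homeomorphic to $\mathfrak E$.
\item[\textnormal{(b)}] If $f$ has finite order, then $\ddot E(f)=\{z\in E(f):k_n(z)\to+\infty\}$ is homeomorphic to $\mathfrak E$.
\end{enumerate}\end{ut}

The next two results concern the whole escaping endpoint set.

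\begin{ut}\label{B}Let $f,\tilde f\in\mathcal C$, $z\in\dot E(f)$ and $\tilde z\in\dot E(\tilde f)$. There is a homeomorphism $h:J(f)\to J(\tilde f)$ such that $h(I(f))=I(\tilde f)$ and $h(z)=\tilde z$. In particular, $\dot E(f)$ is homogeneous and its topological type does not depend on $f$.\end{ut}

\begin{ut}\label{C}If $f\in\mathcal C$, then $\dot E(f)$ is not homeomorphic to a topological group.\end{ut}

These theorems carry over to many Julia sets which are not bouquets. In general we let $\dot E(f)$ be the set of escaping points which are not interior points of arcs in $I(f)$.

\begin{uc}\label{D}Let $f$ be a hyperbolic function of finite order, or a map $e^z+a$ with an attracting or parabolic cycle. Then $I(f)\simeq I(e^z-1)$ and $\dot E(f)\simeq\dot E(e^z-1)$. The space $\dot E(f)$ is homogeneous, admits no topological group structure, and contains a dense completely invariant copy of $\mathfrak E$. In the exponential case, $\{z\in\dot E(f):\imag(f^n(z))\to+\infty\}$ is such a copy.\end{uc}

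\noindent For $a=-1$ the last statement is the main theorem of \cite{src}. It was known that all Cantor bouquets are homeomorphic \cite{aa}, that their endpoint sets are copies of complete Erd\H{o}s space \cite{kot}, and that $\dot E(f)\cup\{\infty\}$ is connected for the functions in Corollary \ref{D} \cite{ar}. The closest results to Theorem \ref{B} are due to Rempe \cite{rem2,rig}, who proved that hyperbolic functions in the \emph{same} quasiconformal equivalence class are conjugate on their escaping sets. Theorem \ref{B} assumes no relation between $f$ and $\tilde f$, and it allows $z$ and $\tilde z$ to escape at unrelated speeds. We do not claim that $h$ is a conjugacy or that it extends to the plane.

\subsection*{Sketch of proof}For Theorem \ref{A} we use the characterization of $\mathfrak E$ in \cite{erd} and the stratification from \cite{src}. The explicit exponential model used there is replaced by an estimate of harmonic measure. This takes up Sections 2 through 4.

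The characterization does not apply to $\dot E(f)$, so the map in Theorem \ref{B} is built directly. In Section 5 we define a nested family of open sets, called clusters, which record the returns of an orbit to bounded sets. In Section 6 we match a dense tree of hairs in $J(f)$ with one in $J(\tilde f)$. Each matched hair carries finitely many markers, and these force the returns on the two sides to correspond. Theorem \ref{C} is proved in Section 7, and Corollary \ref{D} in Section 8.

\section{Topological models of $J(f)$}

Fix $f\in\mathcal C$ and write $J$, $I$, $E$, $\dot E$ for the sets above. We put $\omega=\{0,1,2,\ldots\}$ and $\mathbb N=\omega\setminus\{0\}$.

\subsection{External addresses}The following construction is standard; see \cite[Section 2]{psr} and \cite{arc}. There is a bounded Jordan domain $D$ which contains the singular values and satisfies $f(\overline D)\subset D$. Let $\Omega=\mathbb C\setminus\overline D$. The components of $f^{-1}(\Omega)$ are the \textit{tracts}. Their union contains $J$, and $f$ maps each of them onto $\Omega$ as a universal covering. Slit $\Omega$ along a curve from $\partial D$ to $\infty$ which avoids the closures of the tracts, and call the resulting domain $\Omega_0$.

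Let $\mathbb H$ be the right half-plane, let $\Pi:\mathbb H\to\Omega$ be a holomorphic universal covering with deck group $2\pi i\mathbb Z$, and let $\Lambda$ be a branch of $\Pi^{-1}$ on $\Omega_0$. There exists $\kappa>0$ such that $\eal\Lambda>\kappa$ on all tracts. For each tract $T$ choose a conformal isomorphism $G_T:\mathbb H\to\Lambda(T)$ with $f\circ\Pi\circ G_T=\Pi$. The branches of $f^{-1}$ on $\Omega_0$ are the maps
$$z\mapsto \Pi(G_T(\Lambda(z)+2\pi ik)),\qquad k\in\mathbb Z.$$
Their images are the \textit{fundamental domains} $T_k$. Let $A$ be the set of all fundamental domains, and let $g_a$ be the branch with image $a\in A$. The \textit{external address} $\addr(z)\in A^\omega$ lists the domains visited by the orbit of $z\in J$. Two points of $J$ have the same address if and only if they lie on the same hair.

If $f$ has finite order, then there are finitely many tracts, and they have bounded slope \cite[Section 5]{rrrs}. That is, for some constant $M$,
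\begin{equation}\label{slope}|\imag\Lambda|\leq M\eal\Lambda\quad\text{on all tracts}.\end{equation}

Let $d(z,w)$ be the hyperbolic distance in $\mathbb H$ between $\Lambda(z)$ and $\Lambda(w)$. This is a compatible metric on $J$.

\begin{up}\label{basic}Closed balls of $(J,d)$ are compact. The sets $g_a(J)$ form an open partition of $J$, and the maps $g_a$ have a common Lipschitz constant $\lambda<1$. For all $y\in J$ and $N<\omega$, the set $\bigcup_{n\geq N}f^{-n}(y)$ is dense in $J$.\end{up}

\begin{proof}Balls are bounded in $\mathbb C$ and $J$ is closed, which gives the first statement. Also $g_a(J)=J\cap a$. Since $\Lambda(T)$ misses its translate by $2\pi i$, it contains no disc of radius greater than $\pi$. Koebe's theorem and the Schwarz--Pick lemma give
\begin{equation}\label{koebe}|G_T'(\zeta)|\eal\zeta\leq\min\{4\pi,\ \eal G_T(\zeta)-\kappa\}.\end{equation}
So the hyperbolic derivative of $G_T$ is at most $\lambda:=4\pi/(4\pi+\kappa)$. The last statement follows from Montel's theorem, as each point of $J$ has infinitely many preimages.\end{proof}

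For a word $w=a_0\ldots a_{n-1}$ put $|w|=n$ and $g_w=g_{a_0}\circ\cdots\circ g_{a_{n-1}}$. The sets $g_w(J)$ with $|w|=n$ form an open partition of $J$, so a bounded set meets only finitely many of them.

\subsection{Model of the Julia set}By definition, a Cantor bouquet is homeomorphic to a closed subset of $\mathbb R^2$ which is a union of rays $[t_y,\infty)\times\{y\}$, with $y$ irrational and $t_y\geq0$. After the shear $\langle t,y\rangle\mapsto\langle t+|y|,y\rangle$, its intersection with each half-plane $\{t\leq r\}$ is compact. Embed the irrationals in a Cantor set and rescale $[0,\infty]$ to $[0,1]$. In this way we identify
$$J=\{\langle t,s\rangle\in[0,1)\times K:t\geq\psi(s)\},$$
where $(K,d_K)$ is a compact zero-dimensional metric space, $\psi:K\to[0,1]$ is lower semi-continuous, and $K_0:=\{\psi<1\}$ is dense in $K$.

We call $t$ the \textit{height}. The set $L=J\cup(\{1\}\times K)$ is compact. We give it the maximum metric of $[0,1]\times K$, but balls and diameters in $J$ will refer to $d$. For $s\in K_0$ let $e(s)=\langle\psi(s),s\rangle$. A subset of $J$ is a \textit{down-set} if it contains, with each of its points, all lower points of the same hair. The maps $f$ and $g_a$ take hairs homeomorphically onto hairs, so they preserve the order on hairs. In particular $g_a$ takes down-sets to down-sets.

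\subsection{Escaping endpoints}

\begin{ul}\label{slow}If $a_1,a_2,\ldots\in A$ are distinct, then some point of $\dot E$ has an address of the form $a_1^{n_1}a_2^{n_2}\ldots$ with $n_i\geq1$. Consequently $\dot E$ is dense in $J$, and every bounded set is avoided by the orbit of some point of $\dot E$.\end{ul}

\begin{proof}Let $Q_i$ be a compact down-set which is a neighborhood of the fixed point of $g_{a_i}$. Choose $n_i$ so that $g_{a_i}^{n_i}(Q_{i+1})$ lies in $Q_i$ and has diameter less than $1/i$. The sets $g_{a_1}^{n_1}\circ\cdots\circ g_{a_i}^{n_i}(Q_{i+1})$ decrease to a down-set with one point. That point is an endpoint with the required address. It escapes because a bounded set meets only finitely many $a_i$. The rest follows from Proposition \ref{basic}.\end{proof}

\begin{ul}\label{shadow}Let $x\in I$ and $y\in J$, and let $Z\subset J$ be bounded. There exist $N$ and words $w_i$ such that $|w_i|\to\infty$, $g_{w_i}(y)\to x$, and $f^n(g_{w_i}(y))\notin Z$ whenever $N\leq n<|w_i|$.\end{ul}

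\begin{proof}Take $r$ so that $Z$ lies within $(1-\lambda)r$ of $y$, and $N$ so that $d(f^n(x),y)>r$ for all $n\geq N$. Choose $z_i\to x$ in $\bigcup_{n\geq N}f^{-n}(y)$. Let $m_i\geq N$ be least with $d(f^{m_i}(z_i),y)\leq r$. Then $m_i\to\infty$ by continuity. Let $w_i$ consist of the first $m_i$ entries of $\addr(z_i)$. For $n\leq m_i$ we have $d(f^n(g_{w_i}(y)),f^n(z_i))\leq\lambda^{m_i-n}r$, and the lemma follows.\end{proof}

\section{A characterization of $\mathfrak E$}

Let $X$ be a non-empty separable metrizable space, and let $\mathcal T$ be a tree of finite sequences over a countable alphabet. A family $(X_\alpha)_{\alpha\in\mathcal T}$ of closed subsets of $X$ is a \textit{Sierpi\'nski stratification} if $X_\varnothing=X$, each $X_\alpha$ is the union of the sets indexed by the immediate successors of $\alpha$, and along every infinite branch the sets converge to a point of $X$. We use \cite[Theorem 7.12]{erd} in the form given in \cite[Proposition 3.3]{src}.

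\begin{up}\label{dvm}Let $(X_\alpha)_{\alpha\in\mathcal T}$ be a Sierpi\'nski stratification of a zero-dimensional space $X$, and let $\Psi:X\to[0,\infty]$ be lower semi-continuous. Put $X'_\alpha=\{x\in X_\alpha:\Psi(x)<\infty\}$ and $G_\alpha=\{\langle\Psi(x),x\rangle:x\in X'_\alpha\}$. Suppose that for all $\alpha\in\mathcal T$:
\begin{enumerate}
\item[\textnormal{(a)}] $X'_\alpha$ is dense in $X_\alpha$;
\item[\textnormal{(b)}] $G_\alpha$ is dense in $\{\langle t,x\rangle:x\in X'_\alpha,\ t\geq\Psi(x)\}$; and
\item[\textnormal{(c)}] $G_\beta$ is nowhere dense in $G_\alpha$ for each immediate successor $\beta$ of $\alpha$.
\end{enumerate}
Then $G_\varnothing\simeq\mathfrak E$.\end{up}

\section{Proof of Theorem \ref{A}}

In case (a) let $\nu:A\to\omega$ be a bijection. In case (b) let $\nu(T_k)=\max\{k,0\}$. In both cases $\nu$ is onto, and we are concerned with the endpoints whose addresses lie in
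$$X=\{\underline a\in A^\omega:\nu(a_n)\to\infty\}.$$
The map $x=\langle t,s\rangle\mapsto\langle t/(1-t),\addr(x)\rangle$ is continuous, injective and proper. So it embeds $J$ as a closed subset of $[0,\infty)\times A^\omega$. The image is $\{\langle t,\underline a\rangle:t\geq\Psi(\underline a)\}$ for a lower semi-continuous $\Psi:A^\omega\to[0,\infty]$. We will apply Proposition \ref{dvm} to $\Psi\restriction X$.

Following \cite{src}, for $\alpha=\langle\langle b_0,N_0\rangle,\ldots,\langle b_{q-1},N_{q-1}\rangle\rangle\in(A\times\omega)^{q}$ let
$$X_\alpha=\{\underline a\in X:\text{for each }i<q,\ a_i=b_i\text{ and }\nu(a_n)>i\text{ for all }n\geq N_i\}.$$
Let $\mathcal T=\{\alpha:X_\alpha\neq\varnothing\}$.

\begin{ucl}$(X_\alpha)_{\alpha\in\mathcal T}$ is a Sierpi\'nski stratification of $X$.\end{ucl}

\begin{proof}Only the condition on branches needs comment. Along a branch $\langle\langle b_i,N_i\rangle\rangle_{i<\omega}$ the sets converge to $\underline b$. Given $n\geq N_i$, take a node of the branch of length greater than $\max\{n,i\}$. Its set is non-empty, so $\nu(b_n)>i$. Hence $\underline b\in X$.\end{proof}

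\begin{ucl}\label{jump}For all $y\in J$ and $q<\omega$ there is a constant $C$ with the following property. If $z\in J\cap a$ and $\nu(a)\geq q$, then $d(z,g_b(y))\leq C$ for some $b\in A$ with $\nu(b)\geq q$.\end{ucl}

\begin{proof}Write $a=T_k$, $G=G_T(\,\cdot+2\pi ik)$ and $\zeta=\Lambda(f(z))$, so that $G(\zeta)=\Lambda(z)$. Let $H=\{\eal>\kappa/2\}$. The domain $G(H)$ is simply connected, and its boundary comes within $\pi$ of $G(\zeta)$. By Beurling's projection theorem \cite[Chapter III]{gm}, the set $\{\xi\in\partial H:|G(\xi)-G(\zeta)|>R\}$ has harmonic measure $O(R^{-1/2})$ at $\zeta$, with an absolute constant.

Thus there exists $\xi\in\partial H$ with $|G(\xi)-G(\zeta)|\leq R$, where $R$ does not depend on $z$. In case (b) we can also require $\imag\xi\geq0$, because \eqref{slope} gives a positive lower bound for the harmonic measure of the upper half of $\partial H$.

Choose $l\in\mathbb Z$ with $|2\pi l-\imag\xi|\leq2\pi(q+1)$ and $\nu(T_{k+l})\geq q$. This is possible in case (a) because at most $q$ integers are excluded, and in case (b) because every $l\geq0$ is allowed. Put $b=T_{k+l}$. By \eqref{koebe} we have $|G'|\leq8\pi/\kappa$ on $\overline H$. So the point $\Lambda(g_b(y))=G(\Lambda(y)+2\pi il)$ is within
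$$R+\frac{8\pi}{\kappa}\big(|\Lambda(y)|+\kappa+2\pi(q+1)\big)$$
of $\Lambda(z)$. Both points have real part greater than $\kappa$, so their hyperbolic distance is bounded as well.\end{proof}

\begin{ucl}Conditions \textnormal{(a)}, \textnormal{(b)} and \textnormal{(c)} of Proposition \ref{dvm} hold.\end{ucl}

\begin{proof}Let $\alpha\in\mathcal T$ have length $q$. By Lemma \ref{slow} there is an endpoint $y$ whose address $\underline c$ lies in $X$ and satisfies $q=\nu(c_0)\leq\nu(c_i)$ for all $i$. If $\underline a\in X_\alpha$, then $a_0\ldots a_{n-1}\underline c\in X'_\alpha$ for all large $n$. This proves (a).

Now let $x\in J$ have address $\underline a\in X_\alpha$. For large $n$ we have $\nu(a_n)\geq q$. Claim \ref{jump}, applied to $f^n(x)$, gives $b_n$ with $\nu(b_n)\geq q$ such that the endpoint $x_n=g_{a_0\ldots a_{n-1}b_n}(y)$ is within $C\lambda^n$ of $x$. For large $n$ its address is in $X_\alpha$, which proves (b). Moreover, entry $n+1$ of this address is $c_0$, and $\nu(c_0)=q$. So for any immediate successor $\beta$ of $\alpha$ we have $\addr(x_n)\notin X_\beta$ when $n$ is large. As $G_\beta$ is closed in $G_\alpha$, this proves (c).\end{proof}

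Theorem \ref{A} now follows from Proposition \ref{dvm}.

\section{Clusters}

Replacing $f$ by an iterate $f^N$ and $A$ by $A^N$ does not change $J$, $I$ or $E$. Proposition \ref{basic} and Lemmas \ref{slow} and \ref{shadow} remain valid. So in Sections 5 through 7 we assume $\lambda\leq1/8$. Fix $o\in\dot E$ and let $B(r)$ be the closed ball of radius $r$ about $o$.

\subsection{A potential}Choose heights $0=h_0<h_1<\cdots\to1$ so that $B(2R_i)\subset\{t<h_{i+1}\}$, where $R_i\geq1$ is least with $\{t\leq h_i\}\subset B(R_i)$. Let $\ell:J\to[0,\infty)$ be the piecewise linear function of height which equals $\sqrt i$ at height $h_i$. For $r\in\mathbb R$ let $R(r)\geq1$ be least with $\{\ell\leq r\}\subset B(R(r))$. Since $\sqrt{i+1}-\sqrt{i-1}\to0$, for each $\eta>0$ we have
\begin{equation}\label{gauge}B(2R(r))\subset\{\ell<r+\eta\}\quad\text{for all large }r.\end{equation}
Next choose a sequence $0=\theta_0<\theta_1<\cdots\to\infty$ such that
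\begin{equation}\label{theta}\theta_{m+n}\leq\theta_m+\theta_n,\qquad\theta_{2n}-\theta_n\to0,\qquad R(2\theta_n)\leq n\text{ for all large }n.\end{equation}
For instance, take $\theta_n=\phi(\log(1+n))$, where $\phi(0)=0$ and $\phi$ is concave and increases to $\infty$ sufficiently slowly. Define
$$p(x)=\inf_{n<\omega}\big(\ell(f^n(x))-\theta_n\big)\in[-\infty,\infty)$$
for $x\in J$, and put $p=\infty$ on $L\setminus J$. For $\tau\in[-\infty,\infty]$ and $s\in K$ let
$$\psi_\tau(s)=\inf\{t\in[\psi(s),1]:p(t,s)\geq\tau\}.$$

\begin{ul}\label{pot}\
\begin{enumerate}
\item[\textnormal{(a)}] $J\setminus E\subset I$. For each $s\in K_0$, the map $p(\cdot,s)$ is an increasing homeomorphism of $[\psi(s),1]$ onto $[p(e(s)),\infty]$.
\item[\textnormal{(b)}] If $s_i\to s$, $\psi(s_i)\to t_0$ and $\tau_i\to\tau$, then $\psi_{\tau_i}(s_i)\to\max\{t_0,\psi_\tau(s)\}$.
\end{enumerate}\end{ul}

\begin{proof}Suppose that $x^-$ lies below $x$ on a hair and $d(x,x^-)\geq\varepsilon$. Then
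$$8^n\varepsilon\leq d(f^n(x),f^n(x^-))\leq2R(\ell(f^n(x))).$$
By \eqref{theta}, $\ell(f^n(x))>2\theta_n$ for all $n\geq N(\varepsilon)$. So $x$ escapes. Since $p\leq\ell$, the infimum defining $p(x)$ is attained at an index bounded in terms of $\varepsilon$ and an upper bound for $\ell(x)$.

Each $\ell\circ f^n$ is continuous, and increases strictly to $\infty$ along each hair. It follows that $p(\cdot,s)$ is strictly increasing, is continuous on $(\psi(s),1)$, and tends to $\infty$ at $1$. It is continuous at $\psi(s)$ because it is increasing and upper semi-continuous. This proves (a).

In (b), the uniform bound on the index shows that $p(t,s_i)\to p(t,s)$ whenever $t_0<t<1$. For such $t$, we eventually have $\psi_{\tau_i}(s_i)\leq t$ if $t>\psi_\tau(s)$, and $\psi_{\tau_i}(s_i)\geq t$ if $t<\psi_\tau(s)$. Together with $\psi_{\tau_i}\geq\psi$, this gives the limit.\end{proof}

\subsection{Cells and clusters}For $\tau\in\mathbb R$, a \textit{cell of level $\tau$} is a non-empty set
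$$g_w(\{\ell<\tau+\theta_{|w|}\}),$$
indexed by the possibly empty word $w$. These cells are open down-sets with union $\{p<\tau\}$. A family of cells of level $\tau$ is \textit{linked} if its intersection graph is connected. If two cells meet, then one of their words is a prefix of the other. So a linked family has a unique shortest word, which is a prefix of all the others. The corresponding cell is the \textit{root}, and the length of the word is the \textit{depth}.

A \textit{cluster} is the union of a maximal linked family. The clusters of level $\tau$ partition $\{p<\tau\}$ into open down-sets. We write $C_\tau(x)$ for the one containing $x$. The \textit{size} of a cluster of level $\tau$ and depth $m$ is $\tau+\theta_m$, which is positive. For $\tau'>\tau$ this cluster lies in a cluster of level $\tau'$ and depth at most $m$.

The estimate in part (a) below is modeled on Rivera-Letelier's construction of nice sets \cite{rl}. Sets with a prescribed rate of escape, like $\{p\geq\tau\}$, were used to separate endpoints in \cite{er,lipp}. Put
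$$S(\tau,m)=\sum_{i=0}^\infty4^{-i}R(\tau+\theta_{m+i}),\qquad S(c)=S(c,0).$$
By \eqref{theta}, $S(\tau,m)=O(m+1)$ for fixed $\tau$, and $S(\tau,m)\leq S(\tau+\theta_m)$.

\begin{ul}\label{clus}Let $C$ be a cluster of level $\tau$, depth $m$ and size $c$.
\begin{enumerate}
\item[\textnormal{(a)}] $f^m(\overline C)\subset B(S(c))$ and $\diam C\leq2\cdot8^{-m}S(\tau,m)$.
\item[\textnormal{(b)}] $p\leq\tau$ on $\overline C$. Hence for each $\tau'>\tau$, the compact set $\overline C$ lies in a cluster of level $\tau'$.
\end{enumerate}\end{ul}

\begin{proof}(a) We show that the union $Y$ of any linked family of level $\tau$ and depth $m$ satisfies
\begin{equation}\label{link}f^m(Y)\subset B(S(\tau,m)).\end{equation}
It is enough to treat finite families, and we use induction on the number of cells. The root is mapped into $B(R(\tau+\theta_m))$. When the root is removed, the rest splits into linked families. Each of these has depth $m+j$ for some $j\geq1$, and its union $Y'$ meets the root. By induction,
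$$\diam f^m(Y')\leq2\cdot8^{-j}S(\tau,m+j)\leq4^{-j}S(\tau,m+j)\leq S(\tau,m)-R(\tau+\theta_m).$$
This proves \eqref{link}, and (a) follows.

(b) Let $x\in\overline C$. If $x$ is in the closure of a cell of level $\tau$, then $p(x)\leq\tau$. Suppose it is not. Remove the root from $C$ and split the rest as above. The resulting sets $Y'$ all meet the root, so only finitely many have any given depth. By \eqref{link}, only finitely many have diameter above any given positive bound. Since $x$ is at a positive distance from the root, $x\in\overline{Y'}$ for one of them. Repeating this argument, we find that $f^n(x)\in B(S(\tau,n))$ for infinitely many $n$.

Let $\eta>0$ and let $n$ be large. By \eqref{theta}, $\theta_{n+i}\leq\theta_n+\eta$ for $i\leq n$, and $R(\tau+\theta_{n+i})\leq2i$ for $i>n$. Hence $S(\tau,n)\leq2R(\tau+\theta_n+\eta)$. Now \eqref{gauge} gives $\ell(f^n(x))<\tau+\theta_n+2\eta$ for some $n$. Thus $p(x)\leq\tau$.\end{proof}

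We will use the following consequences without further mention. Only finitely many clusters of a given level and depth meet a bounded set. If the levels of a sequence of clusters are bounded above and their depths tend to $\infty$, then their diameters tend to $0$. If the levels tend to $-\infty$, then the depths do tend to $\infty$, since sizes are positive.

\subsection{Nearby hairs}For distinct $s,\sigma\in K_0$ define
$$\rho(s,\sigma)=\inf\{\tau:e(s)\text{ and }e(\sigma)\text{ lie in one cluster of level }\tau\}.$$
This is a real number, and it is at least $\max\{p(e(s)),p(e(\sigma))\}$. A finite chain of cells joining two points persists when the level is lowered slightly. So $e(s)$ and $e(\sigma)$ share a cluster of level $\tau$ if and only if $\tau>\rho(s,\sigma)$. With $\rho=\rho(s,\sigma)$, put
$$\Delta(s,\sigma)=\max\Big\{d_K(s,\sigma),\ \psi_\rho(\sigma)-\psi(\sigma),\ \sup_{\tau\geq\rho}|\psi_\tau(\sigma)-\psi_\tau(s)|\Big\}.$$

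\begin{ul}\label{near}Suppose that $s_i\neq\sigma_i$ are in $K_0$, both sequences converge to $s\in K$, $\psi(s_i)\to t_0$, and $\psi(\sigma_i)\to t_1\geq t_0$. Then $\Delta(s_i,\sigma_i)\to0$. If $t_0<t_1$, then $\rho(s_i,\sigma_i)\to p(t_1,s)$.\end{ul}

\begin{proof}Write $\rho_i=\rho(s_i,\sigma_i)$. If $\tau>p(t_1,s)$ is real, then the open down-set $C_\tau(\langle t_1,s\rangle)$ eventually contains $e(s_i)$ and $e(\sigma_i)$. So $\limsup\rho_i\leq p(t_1,s)$.

Suppose that $t_0<t_1$, and that $\rho_i<\tau\in\mathbb R$ along a subsequence. The clusters $C_\tau(e(s_i))=C_\tau(e(\sigma_i))$ meet a fixed bounded set, and their diameters are bounded away from $0$. So one cluster $C$ occurs infinitely often. Then $\langle t_1,s\rangle\in\overline C$, and $p(t_1,s)\leq\tau$ by Lemma \ref{clus}(b). This proves the second statement.

For the first statement we may pass to subsequences, and we apply Lemma \ref{pot}(b). Since $\limsup\rho_i\leq p(t_1,s)$, we have $\psi_{\rho_i}(\sigma_i)\to t_1$. Suppose $\rho_i\leq\tau_i\to\tau$. Then $\psi_{\tau_i}(s_i)\to\max\{t_0,\psi_\tau(s)\}$ and $\psi_{\tau_i}(\sigma_i)\to\max\{t_1,\psi_\tau(s)\}$. The two limits agree, because either $t_0=t_1$ or $\tau\geq p(t_1,s)$.\end{proof}

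A \textit{piece} is a pair $(P,s)$, where $P\subset K$ is clopen, $s\in P\cap K_0$ and $e(s)\in\dot E$. Its \textit{mesh} is $\max\{\diam P,\psi(s)-\min_P\psi\}$. Its \textit{norm} is the supremum of the mesh and the numbers $\Delta(s,\sigma)$ with $\sigma\in P\cap K_0\setminus\{s\}$.

\begin{uc}\label{fine}\
\begin{enumerate}
\item[\textnormal{(a)}] For fixed $s\in K_0$, $\Delta(s,\sigma)\to0$ as $\sigma\to s$.
\item[\textnormal{(b)}] The norm of a piece tends to $0$ uniformly as its mesh tends to $0$.
\item[\textnormal{(c)}] Let $W\subset C$ be clusters, with $W$ of lower level than $C$. If $(P,s)$ has sufficiently small mesh and $W$ meets $[0,1)\times P$, then $e(s)\in C$.
\end{enumerate}\end{uc}

\begin{proof}Parts (a) and (b) follow from Lemma \ref{near}, compactness, and lower semi-continuity of $\psi$. For (c), take pieces $(P_i,s_i)$ with meshes tending to $0$, and points $x_i\in W$ over $P_i$. Along a subsequence, $x_i\to x\in\overline W\subset C$ and $e(s_i)$ converges to a point at or below $x$. So $e(s_i)\in C$ for large $i$ in the subsequence.\end{proof}

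\subsection{Labels}A cluster is \textit{integral} if its level is an integer. Using Lemma \ref{slow}, recursively choose $y_q\in\dot E$ and numbers $c_1<c_2<\cdots\to\infty$ so that $c_q\geq\ell(y_q)+1$, and the orbit of $y_{q+1}$ misses $B(S(c_q))$. The \textit{label} of an integral cluster is the least $q\in\mathbb N$ such that its size is at most $c_q$.

\begin{ul}\label{label}Let $s\in K_0$, and let $F\subset E$ be a finite set containing $e(s)$. Let $q\in\mathbb N$ and $\tau\in(p(e(s)),\infty)\setminus\mathbb Z$. There are $\sigma_i\to s$ in $K_0\setminus\{s\}$ such that $e(\sigma_i)\in\dot E$, $\rho(s,\sigma_i)\to\tau$, and $q$ is the least label of an integral cluster which contains $e(\sigma_i)$ and misses $F$.\end{ul}

\begin{proof}Let $x=\langle\psi_\tau(s),s\rangle$. This is not an endpoint, so it escapes. Apply Lemma \ref{shadow} to $x$, $y_q$ and $Z=B(S(c_{q-1}))$, taking $Z=\varnothing$ if $q=1$. We obtain escaping endpoints $x_i=g_{w_i}(y_q)=e(\sigma_i)$ which converge to $x$. By Lemma \ref{near}, $\rho(s,\sigma_i)\to\tau$.

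Let $j_i$ be the integer with $\ell(y_q)<j_i+\theta_{|w_i|}\leq\ell(y_q)+1$. Then $x_i$ is in the cell of level $j_i$ with word $w_i$, so $C_{j_i}(x_i)$ has label at most $q$. Since $j_i\to-\infty$, these clusters shrink to $x$ and eventually miss $F$.

Now let $C$ be an integral cluster of label less than $q$ which contains some $x_i$. If its depth is $m$, then $f^m(x_i)\in Z$ by Lemma \ref{clus}(a). Hence $m<N$, with $N$ from Lemma \ref{shadow}, and the level $j$ of $C$ is in $(-\theta_N,c_{q-1}]$. So there are only finitely many such $C$. If $C$ contains infinitely many $x_i$, then $x\in\overline C$ and $\tau\leq j$. As $\tau$ is not an integer, $p(x)<j$. Therefore $C=C_j(x)$, which contains $e(s)$. Discarding finitely many $i$ completes the proof.\end{proof}

\section{Proof of Theorem \ref{B}}

Apply Section 5 to both functions, and mark the objects belonging to $\tilde f$ with a tilde. We will construct the graph of $h$ in $L\times\tilde L$, which has the maximum metric. The matching of clopen sets is in the spirit of Knaster and Reichbach \cite{kr}.

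\subsection{The construction}To each node $v\in\omega^{<\omega}$ we will assign the following.
\begin{itemize}
\item Pieces $(P_v,s_v)$ and $(\tilde P_v,\tilde s_v)$. We put $e_v=e(s_v)$ and $\tilde e_v=\tilde e(\tilde s_v)$, and let $\varepsilon_v$ be the larger of the two norms. It is positive since $s_v$ is not isolated.
\item An increasing homeomorphism $\varphi_v:[p(e_v),\infty]\to[\tilde p(\tilde e_v),\infty]$.
\item A finite set $M_v\subset(p(e_v),\infty)$ of \textit{markers}. Each marker $m$ has two \textit{witnesses}. These are integral clusters $W\subset C_m(e_v)$ and $\tilde W\subset\tilde C_{\varphi_v(m)}(\tilde e_v)$, of levels less than $m$ and $\varphi_v(m)$ respectively.
\end{itemize}
The map $\varphi_v$ determines a homeomorphism between the closed hairs over $s_v$ and $\tilde s_v$. Its graph $\Gamma_v$ is parametrized by
$$\gamma_v(\tau)=\big\langle\langle\psi_\tau(s_v),s_v\rangle,\langle\tilde\psi_{\varphi_v(\tau)}(\tilde s_v),\tilde s_v\rangle\big\rangle.$$

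Begin with $P_\varnothing=K$, $\tilde P_\varnothing=\tilde K$, $e_\varnothing=z$, $\tilde e_\varnothing=\tilde z$, $M_\varnothing=\varnothing$, and any $\varphi_\varnothing$.

Suppose that the data are given at $v$ and its predecessors, and let $k=|v|+1$. An integral cluster is \textit{fresh} if it contains no $e_w$ with $w\preceq v$. The \textit{type} of $\sigma\in K_0$ is the least label of a fresh cluster containing $e(\sigma)$, provided there is one of label at most $k$. Otherwise the type is $k+1$. The same definitions apply to $\tilde f$.

\begin{ucl}\label{part}$P_v\setminus\{s_v\}$ can be partitioned into pieces $(Q_i,\sigma_i)$, $i<\omega$, such that:
\begin{enumerate}
\item the sets $Q_i$ converge to $s_v$, and the norms are at most $\varepsilon_v/2$ and tend to $0$;
\item if the witness $W$ of $m\in M_v$ meets $[0,1)\times Q_i$, then $\rho(s_v,\sigma_i)<m$; and
\item for each $q\in\{1,\ldots,k+1\}$ and each non-empty open interval in $(p(e_v),\infty)$, infinitely many $\sigma_i$ have type $q$ and have $\rho(s_v,\sigma_i)$ in that interval.
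\end{enumerate}\end{ucl}

\begin{proof}By Corollary \ref{fine}, there exists $\delta>0$ such that every piece in $P_v\setminus\{s_v\}$ of mesh less than $\delta$ has norm at most $\varepsilon_v/2$ and satisfies (2). Lemma \ref{label} provides a sequence of distinct points of $P_v\setminus\{s_v\}$, with escaping endpoints, which converges to $s_v$ and satisfies (3).

Split $P_v\setminus\{s_v\}$ into clopen subsets $A_1,A_2,\ldots$ of $K$ which converge to $s_v$. Each $A_n$ contains finitely many terms of our sequence. By lower semi-continuity, these are the base points of disjoint pieces in $A_n$ of mesh less than $\delta/n$. Divide the rest of $A_n$ into finitely many non-empty clopen sets of diameter less than $\delta/n$. Since $K_0$ is dense in $K$ and $\dot E$ is dense in $J$, each of them has a base point which makes its mesh less than $\delta/n$.\end{proof}

Partition $\tilde P_v\setminus\{\tilde s_v\}$ in the same way. We match the two partitions back and forth, and assign the pair chosen at step $n$ to the node $u=v^\frown n$. Write $\rho_u=\rho(s_v,s_u)$ and $\tilde\rho_u=\tilde\rho(\tilde s_v,\tilde s_u)$. We require that $s_u$ and $\tilde s_u$ have the same type, and that there are $r^-_u<r_u<\infty$ in the domain of $\varphi_v$ with
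\begin{gather}
r_u^-\leq\rho_u<r_u,\qquad\varphi_v(r_u^-)\leq\tilde\rho_u<\varphi_v(r_u),\label{cut}\\
(r_u^-,r_u]\cap M_v=\varnothing,\qquad\diam\gamma_v([r_u^-,r_u])<2^{-n}\varepsilon_v.\label{gap}
\end{gather}
For even $n$, let $(P_u,s_u)$ be the first unused piece in $P_v$. Put $r_u^-=\rho_u$ and choose $r_u$ to satisfy \eqref{gap}. By (3) there is an unused piece in $\tilde P_v$ of the same type which satisfies \eqref{cut}. For odd $n$, exchange the two sides. Thus every piece is used exactly once.

Next we define the markers at $u$. Let $q_0$ be the common type. For $q_0\leq q\leq k$, let $W_q$ be the fresh cluster of highest level which contains $e_u$ and has label at most $q$. It exists because a fresh cluster containing $e_u$ misses $e_v$, and so has level at most $\rho_u$. The levels $j_q$ of these clusters satisfy $p(e_u)<j_{q_0}\leq\cdots\leq j_k<r_u$. Choose
$$m_{q_0}<\cdots<m_k\quad\text{with}\quad j_q<m_q<\min\{j_q+1,r_u\}.$$
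Define $\tilde W_q$, $\tilde j_q$ and $\tilde m_q$ likewise, with $\varphi_v(r_u)$ in place of $r_u$. If $q_0=k+1$ there is nothing to choose. Put
$$M_u=(M_v\cap(r_u,\infty))\cup\{m_{q_0},\ldots,m_k\}.$$
The witnesses of $m_q$ are $W_q$ and $\tilde W_q$. The inherited markers keep their witnesses, as \eqref{cut} allows. Finally, let $\varphi_u=\varphi_v$ on $[r_u,\infty]$, and extend $\varphi_u$ to an increasing homeomorphism $[p(e_u),\infty]\to[\tilde p(\tilde e_u),\infty]$ with $\varphi_u(m_q)=\tilde m_q$. This completes the recursion.

\subsection{The homeomorphism}

\begin{ucl}\label{close}For $u=v^\frown n$ there are numbers $\eta_u\leq3\varepsilon_v$, tending to $0$ as $n\to\infty$, such that $\gamma_u(\tau)$ is within $\eta_u$ of $\gamma_v(\max\{\tau,r_u\})$ for all $\tau$. Consequently, if $w\succeq v$ then every point of $\Gamma_w$ is within $6\varepsilon_v$ of $\Gamma_v$.\end{ucl}

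\begin{proof}Let $\Delta_u=\max\{\Delta(s_v,s_u),\tilde\Delta(\tilde s_v,\tilde s_u)\}$. Then $\Delta_u\leq\varepsilon_v$, and $\Delta_u\to0$ by Corollary \ref{fine}(a). For $\tau\geq r_u$, the points $\gamma_u(\tau)$ and $\gamma_v(\tau)$ are within $\Delta_u$. For $\tau\leq r_u$ we have
$$\psi_{r_u^-}(s_v)-2\Delta_u\leq\psi(s_u)\leq\psi_\tau(s_u)\leq\psi_{r_u}(s_v)+\Delta_u,$$
and similarly on the other side. So $\eta_u=2\Delta_u+2^{-n}\varepsilon_v$ works, by \eqref{gap}. The last statement follows from $\varepsilon_u\leq\varepsilon_v/2$.\end{proof}

Let $\Gamma$ be the closure of $\bigcup_v\Gamma_v$ in $L\times\tilde L$.

\begin{ucl}$\Gamma$ is the graph of a homeomorphism $h:L\to\tilde L$ with $h(J)=\tilde J$ and $h(z)=\tilde z$.\end{ucl}

\begin{proof}We show that each $x=\langle t,s\rangle\in L$ has exactly one partner in $\Gamma$. Note that $s_w\in P_v$ only if $w\succeq v$.

Suppose first that $s=s_v$. Then $x$ has exactly one partner in $\Gamma_v$. Let $\langle x,y\rangle$ be a limit of points of $\Gamma_{w_i}$ with $w_i\neq v$. For large $i$ we have $w_i\succeq u_i:=v^\frown n_i$. Also $n_i\to\infty$, because each $P_{v^\frown n}$ is closed and misses $s_v$. By Claim \ref{close}, $\Gamma_{w_i}$ lies within $6\varepsilon_{u_i}+\eta_{u_i}$ of $\Gamma_v$, and this bound tends to $0$. So $\langle x,y\rangle\in\Gamma_v$.

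Otherwise $\{s\}=\bigcap P_{v_n}$ for an infinite branch $v_0\prec v_1\prec\cdots$. We abbreviate the subscript $v_n$ to $n$, and let $\{\tilde s\}=\bigcap\tilde P_n$. The meshes tend to $0$, so $\psi(s_n)\to\psi(s)$ and $\tilde\psi(\tilde s_n)\to\tilde\psi(\tilde s)$. Hence $x$ is a limit of points over $s_n$, and it has a partner by compactness. By Lemma \ref{pot}(b),
\begin{equation}\label{conv}\psi_\tau(s_n)\to\psi_\tau(s)\quad\text{and}\quad\tilde\psi_\tau(\tilde s_n)\to\tilde\psi_\tau(\tilde s)\quad\text{for every }\tau.\end{equation}

Every $\langle x,y\rangle\in\Gamma$ is within $6\varepsilon_n$ of $\Gamma_n$. So it is the limit of a sequence $\gamma_n(\tau_n)$, and $y$ lies over $\tilde s$. Suppose that $x$ has two partners, of heights $t_1<t_2$, given by sequences $\tau^1_n$ and $\tau^2_n$. Choose real numbers $\tilde a<\tilde b$ with
$$t_1<\tilde\psi_{\tilde a}(\tilde s)<\tilde\psi_{\tilde b}(\tilde s)<t_2.$$
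By Claim \ref{close}, $\tilde\psi_{\varphi_n(r_n)}(\tilde s_n)\to\tilde\psi(\tilde s)\leq t_1$. So for all large $n$, \eqref{conv} gives
$$\varphi_n(r_n)<\tilde a\quad\text{and}\quad\varphi_n(\tau_n^1)<\tilde a<\tilde b<\varphi_n(\tau_n^2).$$
Since $\varphi_n=\varphi_{n-1}$ on $[r_n,\infty]$, the real numbers $a=\varphi_n^{-1}(\tilde a)$ and $b=\varphi_n^{-1}(\tilde b)$ are eventually independent of $n$. Moreover $\rho_n<r_n<a$, so all but finitely many $e_n$ lie in one cluster of level $a$. By Lemma \ref{clus}(b), $s\in K_0$ and $p(e(s))\leq a$. Therefore $\psi_a(s)<\psi_b(s)$. But $\tau^1_n<a<b<\tau^2_n$, so \eqref{conv} yields $t\leq\psi_a(s)<\psi_b(s)\leq t$, a contradiction.

The same argument applies to points of $\tilde L$. Hence the compact set $\Gamma$ is the graph of a homeomorphism $h$. We have $h(e_v)=\tilde e_v$ and $h(\langle1,s_v\rangle)=\langle1,\tilde s_v\rangle$ for all $v$. The base points are dense in $K$ and $\tilde K$, so $h(L\setminus J)=\tilde L\setminus\tilde J$.\end{proof}

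\begin{ucl}$h(I)=\tilde I$.\end{ucl}

\begin{proof}By symmetry, it suffices to show that $h(x)\notin\tilde I$ whenever $x\in J\setminus I$. Such an $x$ is an endpoint different from every $e_v$. So it lies over $\bigcap P_n$ for an infinite branch, in the notation above. We have $e_n\to x$ and $\tilde e_n\to h(x)$.

There exists $c$ such that $\ell(f^i(x))<c$ for infinitely many $i$. Fix $q$ with $c_q\geq c+1$. For each such $i$, let $j$ be the integer with $c\leq j+\theta_i<c+1$. Then $C_j(x)$ has label at most $q$, and these clusters shrink to $x$. The least $n$ with $e_n\in C_j(x)$ therefore tends to $\infty$ with $i$. So there is an infinite set $\mathcal N$ of integers $n\geq q$ with the following property. When $v_n$ was constructed, some fresh cluster of label at most $q$ contained both $e_n$ and $x$.

Fix $n\in\mathcal N$. A marker $m=m_q$ was created at $v_n$, and its witness $W_q$ contains $x$. Let $\tilde m(n)=\varphi_n(m)$, and let $\tilde W(n)$ be the other witness. Suppose $l>n$ and that this marker has been inherited up to $v_{l-1}$. Since $x$ lies over $P_l$, Claim \ref{part}(2) gives $\rho_l<m$. Then $r_l<m$ by \eqref{cut} and \eqref{gap}. So $v_l$ inherits the marker, $\varphi_l(m)=\tilde m(n)$, and $\tilde\rho_l<\tilde m(n)$. By induction, the cluster
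$$\tilde C(n):=\tilde C_{\tilde m(n)}(\tilde e_n)$$
contains $\tilde e_l$ for all $l\geq n$. Thus $h(x)$ lies in its closure. The level of $\tilde C(n)$ exceeds that of $\tilde W(n)$ by less than $1$, so the size of $\tilde C(n)$ is less than $\tilde c_q+1$.

The clusters $\tilde W(n)$, $n\in\mathcal N$, are distinct, because $\tilde W(n)$ contains $\tilde e_n$ but no earlier $\tilde e_l$. They are integral, have size at most $\tilde c_q$, and meet the bounded set $\{\tilde e_l:l<\omega\}$. Only finitely many such clusters have level above any given bound. Hence $\tilde m(n)\to-\infty$, and the depths $k_n$ of the clusters $\tilde C(n)$ tend to $\infty$. By Lemma \ref{clus}(a),
$$\tilde f^{k_n}(h(x))\in\tilde B(\tilde S(\tilde c_q+1))\quad\text{for all }n\in\mathcal N.$$
So $h(x)$ does not escape.\end{proof}

A homeomorphism $J\to\tilde J$ preserves endpoints, so $h(\dot E(f))=\dot E(\tilde f)$. This completes the proof of Theorem \ref{B}.

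\section{Proof of Theorem \ref{C}}

We will apply Baire's theorem to a boundary made of escaping points. This idea comes from \cite{lipp}, where it was used to show $\dot E(e^z-1)\not\simeq\mathfrak E$.

First, $\dot E$ is of first category in itself, as observed for exponential maps in \cite{lip}. Indeed, it is the union of the closed sets $\{x\in\dot E:d(f^n(x),o)\geq1\text{ for all }n\geq N\}$. These are nowhere dense, because $\bigcup_{n\geq N}f^{-n}(o)$ is a dense subset of $\dot E$.

Next, let $Y$ be the set of points of $\ell^2$ with all coordinates in $\{0\}\cup\{1/n:n\in\mathbb N\}$. This is a complete subspace of $\mathfrak E$, and by the argument of Erd\H{o}s each of its non-empty clopen subsets is unbounded in norm \cite{dims,erd}. By Theorem \ref{A} we may regard $Y$ as a subspace of $\dot E$.

\begin{ucl}\label{cap}Each point of $\dot E$ has arbitrarily small open neighborhoods $V$ in $\dot E$ such that:
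\begin{enumerate}
\item the boundary $\partial V$ in $\dot E$ is completely metrizable; and
\item for each $x\in\partial V$ and each neighborhood $O$ of $x$, there is a clopen set $Q\subset\dot E$ with $x\in Q$ and $Q\cap\overline V\subset O$.
\end{enumerate}\end{ucl}

\begin{proof}Given $e(s)\in\dot E$, let $U=C_\tau(e(s))\cap([0,1)\times P)$, where $\tau>p(e(s))$ and $P\ni s$ is clopen. Put $V=U\cap\dot E$. The closure of $C_\tau(e(s))$ is compact, and over $s$ it has height at most $\psi_\tau(s)$. So $U$ is as small as we like for suitable $\tau$ and $P$.

On the boundary of $U$ in $J$ we have $p=\tau$, by Lemma \ref{clus}(b) and the fact that clusters are open. So $\ell\circ f^n\geq\tau+\theta_n$ there, and all of these points escape. Thus $\partial V$ is a closed subset of $E$. And $E$ is a $G_\delta$-subset of $J$, since its complement is the union of the closed sets $\{t\geq\psi+1/n\}$. This proves (1).

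If $x=e(\sigma)\in\partial V$, then $p(x)=\tau$, so $x$ is the only point of the compact set $\overline U$ over $\sigma$. For (2), let $Q$ be the part of $\dot E$ over a small clopen neighborhood of $\sigma$.\end{proof}

Suppose that $\dot E$ is a topological group. Choose $V$ as in Claim \ref{cap} so that $V\cap Y$ is non-empty and bounded in norm. Let $Z$ be the boundary in $\dot E\times Y$ of the open set
$$\mathcal V=\{\langle g,y\rangle\in\dot E\times Y:gy\in V\}.$$
Since $V\cap Y$ is not clopen in $Y$, the set $Z$ is non-empty. It is closed in $\{\langle g,y\rangle:gy\in\partial V\}$, which is homeomorphic to $\partial V\times Y$. So $Z$ is completely metrizable.

\begin{ucl}\label{proj}Every non-empty open subset of $Z$ projects onto a set with non-empty interior in $\dot E$.\end{ucl}

\begin{proof}Let $O_1\times O_2$ be an open neighborhood of $\langle g_0,y_0\rangle\in Z$, with $O_2$ bounded in norm. Put $x=g_0y_0\in\partial V$. After shrinking $O_1$, there is a neighborhood $O$ of $x$ such that $Y\cap g^{-1}O\subset O_2$ for all $g\in O_1$. Take $Q$ as in Claim \ref{cap}(2). The set
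$$O^*=\{g\in O_1:gY\cap Q\cap V\neq\varnothing\}$$
is open, and it is non-empty because $\langle g_0,y_0\rangle\in\overline{\mathcal V}$.

Let $g\in O^*$. Then $Y\cap g^{-1}(Q\cap V)$ is a non-empty open subset of $O_2$, so it has a boundary point $y$ in $Y$. As $Q$ is clopen, $gy\in Q\cap\overline V\setminus V$. Hence $y\in O_2$ and $\langle g,y\rangle\in Z$. So the projection of $Z\cap(O_1\times O_2)$ contains $O^*$.\end{proof}

Write $\dot E$ as a union of closed nowhere dense sets $F_N$, $N<\omega$. By Baire's theorem, some $Z\cap(F_N\times Y)$ has non-empty interior in $Z$. This contradicts Claim \ref{proj}, and Theorem \ref{C} is proved.

\section{Other Julia sets}

We need two theorems of Rempe. First, hyperbolic functions which are quasiconformally equivalent near infinity are topologically conjugate on their escaping sets \cite[Theorem 1.4]{rig}. Second, any two exponential maps $g$ and $f$ with attracting or parabolic cycles admit a topological conjugacy $\Phi:I(g)\to I(f)$ such that $|g^n(z)-f^n(\Phi(z))|\to0$ for all $z\in I(g)$ \cite[Theorems 1.1 and 1.2]{rem2}.

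\begin{proof}[Proof of Corollary \ref{D}]If $f(z)=e^z+a$, let $g(z)=e^z-2$. Otherwise let $g=\mu f$, where $\mu>0$ is small enough that $g$ is of disjoint type. In either case $g$ has finite order, $g\in\mathcal C$, and there is a conjugacy $\Phi:I(g)\to I(f)$. Being a homeomorphism, $\Phi$ maps $\dot E(g)$ onto $\dot E(f)$. This applies to $e^z-1$ as well. So Theorems \ref{B} and \ref{C} give the two homeomorphisms, homogeneity, and the absence of a group structure.

By Theorem \ref{A}(b), $\Phi(\ddot E(g))\simeq\mathfrak E$. This set is completely invariant, and it is dense by Proposition \ref{basic}. For $g(z)=e^z-2$, take $D=\{|z+2|<3/2\}$ and slit along the negative real axis. The fundamental domains are then the half-strips
$$T_k=\{z:\eal(z)>\log(3/2)\text{ and }|\imag(z)-2\pi k|<\pi\}.$$
So $k_n(z)\to+\infty$ if and only if $\imag(g^n(z))\to+\infty$, which holds if and only if $\imag(f^n(\Phi(z)))\to+\infty$.\end{proof}

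\end{document}
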